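\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\alt}{\mathrm{alt}}
\DeclareMathOperator{\Var}{Var}

\title{Non-trivial multi-part families with no large matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family with no $s+1$ pairwise disjoint sets is \emph{non-trivial} if its sets cannot all be met by $s$ elements. We consider families whose ground set is split into $r$ parts of size $n$, and whose sets have one element in each part. For every $n$ exceeding an absolute constant, every $r\ge3$ and every $s<n$, we find the largest possible size of a non-trivial family of this kind. This settles a conjecture of Lu and Ma, which turns out to be true for $s\le n-2$ and false for $s=n-1$. The conjecture was previously known when $s=1$, and when $n$ is large in terms of both $r$ and $s$.
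\end{abstract}

\section{Introduction}

A \emph{matching} in a family of sets $\F$ is a collection of pairwise disjoint members of $\F$, and a \emph{cover} is a set which meets every member. Let $\nu(\F)$ be the largest size of a matching and $\tau(\F)$ the smallest size of a cover. The obvious way to ensure $\nu(\F)\le s$ is to have $\tau(\F)\le s$, so families with $\nu(\F)\le s<\tau(\F)$ are called \emph{non-trivial}. When $s=1$ they are the \emph{non-trivially intersecting} families.

Erd\H os~\cite{Erd} proved that if $n$ is large in terms of $r$ and $s$, then the largest family $\F\subseteq\binom{[n]}r$ with $\nu(\F)\le s$ is trivial. Under the same assumption, Bollob\'as, Daykin and Erd\H os~\cite{BDE} found the largest non-trivial family. It consists of all sets meeting $s-1$ fixed elements, together with the extremal family of Hilton and Milner~\cite{HM} on the other elements. Both problems become much harder when $s$ grows with $n$; see Chi, Sun and Wang~\cite{CSW} for the case where $r$ is fixed and $s$ is large.

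\subsection{Matchings in multi-part families}

Let $V_1,\dots,V_r$ be disjoint sets of size $n$, which we call \emph{parts}, and let $\K=V_1\times\dots\times V_r$. We view the members of $\K$ as $r$-element sets and call them \emph{edges}; their elements are \emph{vertices}. A random perfect matching of $\K$ contains each edge with probability $n^{1-r}$. Hence every $\F\subseteq\K$ with $\nu(\F)\le s$ satisfies
\[
|\F|\le sn^{r-1}
\]
(see \cite{AH,Fra}). Equality holds for the trivial family of all edges meeting $s$ fixed vertices of $V_1$.

For $r=2$ there are no non-trivial families, by K\"onig's theorem. For $r\ge3$ and $1\le s<n$, fix a set $W\subseteq V_1$ of size $s-1$, a vertex $w\in V_1\setminus W$ and some $z\in V_2\times\dots\times V_r$. Let $\F^{\HM}$ consist of the edges which meet $W$, or contain $z$, or contain $w$ and meet $z$. The edges of $\F^{\HM}$ avoiding $W$ form a non-trivially intersecting family, and any cover with fewer than $n$ vertices includes $W$. So $\F^{\HM}$ is non-trivial, and its size is
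\[
M^{\HM}(n,r,s):=sn^{r-1}-(n-1)^{r-1}+n-s.
\]
Lu and Ma~\cite{LM} studied the case $r=3$. They conjectured that for $r\ge4$ and sufficiently large $n$, this construction is optimal for \emph{every} $s<n$.

The case $s=1$ follows from an earlier theorem of Borg~\cite{Borg}. It was extended to parts of different sizes by Kwan, Sudakov and Vieira~\cite{KSV}, and subsequently by Hou and Hu~\cite{HH} and by Wang, Wu and Zhang~\cite{WWZ}. For $s\ge2$, the strongest result we know is due to Frankl and Nie~\cite{FN}, who used the sunflower method to confirm the conjecture when $n$ is large in terms of both $r$ and $s$.

At the other end of the range there is a better construction. Let $s=n-1$, and fix $u\in V_1$, $w\in V_2$ and $z\in V_3\times\dots\times V_r$. Let $\F^{\alt}$ consist of
\begin{itemize}
\item the edges containing neither $u$ nor $w$,
\item the edges which contain $u$ and $z$, but not $w$, and
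\item the edges which contain $w$ and meet $z$, but do not contain $u$.
\end{itemize}
No matching in $\F^{\alt}$ covers both $u$ and $w$, so $\nu(\F^{\alt})=n-1$. The only sets of fewer than $n$ vertices which cover the edges of the first kind are $V_1\setminus\{u\}$ and $V_2\setminus\{w\}$, and neither covers $\F^{\alt}$. Thus $\F^{\alt}$ is non-trivial. Its size is
\[
M^{\alt}(n,r):=(n-1)n^{r-1}-(n-1)^{r-1}+n-1=M^{\HM}(n,r,n-1)+n-2,
\]
so the conjecture fails for $s=n-1$. The same example shows that $s=n-1$ must be excluded from the theorem for $r=3$ stated in the arXiv version of~\cite{LM}. Our main result is that there are no other exceptions.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$, $r\ge3$ and $1\le s<n$. If $\F\subseteq\K$ satisfies $\nu(\F)\le s<\tau(\F)$, then
\[
|\F|\le\begin{cases}M^{\HM}(n,r,s)&\text{if }s\le n-2,\\ M^{\alt}(n,r)&\text{if }s=n-1.\end{cases}
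\]
\end{thm}

Both bounds are attained. Since $n_0$ depends on neither $r$ nor $s$, the number of parts may be far larger than $n$. In that case $M^{\HM}$ is only a tiny fraction below $sn^{r-1}$.

The exact count rests on the method of Kwan, Sudakov and Vieira~\cite{KSV}. One shifts a multi-part family without making it trivial, projects it onto the first vertices of each part, and shows that the resulting formula is optimized on the boundary of its domain. In Section~\ref{sec:shift} we use this method to handle families which are intersecting after the deletion of $s-1$ vertices. Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} to that situation, or to a direct count. The reduction uses the following stability theorem, proved in Section~\ref{sec:stab}. We write $\F-W$ for the family of edges of $\F$ avoiding $W$.

\begin{thm}\label{thm:stab}
For every $\eps>0$ there is $n_1$ such that the following holds for all $n\ge n_1$, $r\ge2$ and $0\le s<n$. Suppose that $\F\subseteq\K$ has $\nu(\F)\le s$ and $|\F|=(s-\delta)n^{r-1}$, where $\delta\le1$. Then there is a set $W$ of $s$ vertices with $|\F-W|\le\eps n^{r-1}$. If $\delta\le1/2$, then moreover $|\F-W|\le n^{-3}\delta n^{r-1}$.
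\end{thm}

Fourier analysis was applied to the case $s=1$ by Alon, Dinur, Friedgut and Sudakov~\cite{ADFS}. For general $s$, Kiselev and Kupavskii~\cite{KK} and Kupavskii and Popova~\cite{KP} obtained structural information from the intersection of $\F$ with a random perfect matching. Our proof draws on both approaches. Its last step, which turns a rough estimate into a much stronger one, is in the spirit of Ellis, Keller and Lifshitz~\cite{EKL}.

Throughout the paper we write
\[
N=n^{r-1},\qquad N_1=(n-1)^{r-1},\qquad N_2=(n-2)^{r-1},\qquad\lambda=n-s.
\]

\section{Shifting and projection}\label{sec:shift}

The aim of this section is the following special case of the Lu--Ma bound. The deleted vertices may be distributed among the parts in any way.

\begin{thm}\label{thm:box}
Let $n,r\ge3$ and $1\le s<n$, and let $W$ be a set of $s-1$ vertices. If $\F\subseteq\K$ and $\F-W$ is non-trivially intersecting, then $|\F|\le M^{\HM}(n,r,s)$.
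\end{thm}

We need two known results. A family in $[m_1]\times\dots\times[m_r]$ is \emph{shifted} if it is closed under decreasing any one coordinate.

\begin{thm}[Kwan, Sudakov and Vieira~\cite{KSV}]\label{thm:ksv}
If $[m_1]\times\dots\times[m_r]$ contains a non-trivially intersecting family, then among such families of maximum size there is a shifted one.
\end{thm}

\begin{thm}[Borg~\cite{Borg}; see also \cite{FN,KSV}]\label{thm:borg}
For $n\ge2$ and $r\ge3$, a non-trivially intersecting family in $[n]^r$ has at most $N-N_1+n-1$ edges.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $m_j=|V_j\setminus W|$, and let $\cH$ be a shifted non-trivially intersecting family of maximum size in $Q=[m_1]\times\dots\times[m_r]$. Since $|\F|\le n^r-|Q\setminus\cH|$, it is enough to show that $|Q\setminus\cH|\ge\lambda N+N_1-\lambda$.

Define the projection $P(g)=\{j:g_j=1\}$, and let $\cP=\{P(g):g\in\cH\}$. As in~\cite{KSV,FN}, the family $\cP$ is intersecting. Indeed, if $g,g'\in\cH$ had disjoint projections, then we could lower to $1$ each coordinate of $g$ that agrees with $g'$, and obtain an edge of $\cH$ disjoint from $g'$. Also, no index lies in every member of $\cP$, since $\cH$ is non-trivial. Counting the edges whose projections are not in $\cP$ gives
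\[
|Q\setminus\cH|\ge\Phi(m_1-1,\dots,m_r-1),\qquad\text{where}\quad\Phi(y)=\sum_{S\subseteq[r],\,S\notin\cP}\ \prod_{j\notin S}y_j.
\]

We keep $\cP$ fixed and minimize $\Phi$ over the simplex given by $y_j\le n-1$ and $\sum_j(n-1-y_j)=s-1$. All coordinates are positive on this simplex, and $\Phi$ is multilinear with non-negative coefficients. So $\Phi$ is concave along any segment on which two coordinates vary with constant sum. Moving repeatedly to an end of such a segment, we see that the minimum is attained at a vertex of the simplex, say at $y=(\lambda,n-1,\dots,n-1)$.

Now consider $\cH^*=\{g\in[n]^r:P(g)\in\cP\}$, which is non-trivially intersecting. Let $\alpha$ and $\beta$ be the numbers of its edges with $g_1=1$ and $g_1=2$ respectively. Then $\beta\ge1$, and Theorem~\ref{thm:borg} gives $\alpha+(n-1)\beta\le N-N_1+n-1$. As $\lambda\le n-1$, it follows that $\alpha+\lambda\beta\le N-N_1+\lambda$. Therefore
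\[
\Phi(\lambda,n-1,\dots,n-1)=(N-\alpha)+\lambda(N-\beta)\ge\lambda N+N_1-\lambda.\qedhere
\]
\end{proof}

We will also use the following analogue of the Hilton--Milner inequality for cross-intersecting families~\cite{HM}.

\begin{cor}\label{cor:cross}
Let $n\ge3$ and $d\ge1$. If $\A,\B\subseteq[n]^d$ are non-empty and every member of $\A$ meets every member of $\B$, then $|\A|+|\B|\le n^d-(n-1)^d+1$.
\end{cor}

\begin{proof}
Suppose first that all members of $\A\cup\B$ share a vertex, which is always so when $d=1$. Then $|\A|+|\B|\le2n^{d-1}$. This suffices, because
\[
(n-1)^d-1=(n-2)\sum_{i<d}(n-1)^i\le(n-2)n^{d-1}.
\]
Otherwise, $(\{1\}\times\A)\cup(\{2\}\times\B)$ is non-trivially intersecting. Add to it all $(n-2)n^d$ edges of $[n]^{d+1}$ whose first coordinate exceeds $2$, and apply Theorem~\ref{thm:box} with $r=d+1$ and $s=n-1$.
\end{proof}

\section{Stability for multi-part families}\label{sec:stab}

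Theorem~\ref{thm:stab} will be deduced from a series of lemmas. The case $s=0$ is trivial, so let $s\ge1$ and let $\F$ be as in the theorem. Put $f=\one_\F$ and $\U=\K\setminus\F$, so that $|\U|=(\lambda+\delta)N$. Asymptotic notation refers to $n\to\infty$, and all estimates are uniform in $r$, $s$ and $\F$. We assume that $n$ is large whenever necessary.

\subsection{Preliminaries}

A \emph{box} is a product $X_1\times\dots\times X_r$ with $X_j\subseteq V_j$, and the $X_j$ are its \emph{sides}. Suppose that a box $P$ has all sides of size $m$ and avoids $t$ pairwise disjoint edges of $\F$. Taking a random perfect matching of $P$ shows that
\begin{equation}\label{eq:avg}
|\F\cap P|\le(s-t)m^{r-1}.
\end{equation}
For a vertex set $W$, let $k_W(g)=|g\cap W|$, and define the \emph{loss function}
\[
\ell_W=k_W-f+\one_{\F-W}.
\]
Thus $\ell_W(g)=k_W(g)-1$ if $g\in\F$ and $g$ meets $W$, and $\ell_W(g)=k_W(g)$ otherwise. In particular $\ell_W\ge0$, and
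\begin{equation}\label{eq:loss}
\sum_{g\in\K}\ell_W(g)=|W|N-|\F|+|\F-W|.
\end{equation}
A \emph{cross pair} is a pair of vertices in different parts. Note that if $W$ has at least $t$ vertices outside each part, then it contains at least $t|W|/2$ cross pairs.

Expectations, inner products and norms of functions on a box are taken with respect to the uniform measure, which we denote by $\mu$. An unmarked norm is the $L^2$ norm.

\begin{lem}\label{lem:loss}
If $|W|\le n$ and $W$ contains $c$ cross pairs, then $\E\ell_W\ge2c/(3n^2)$ and $\E\ell_W^2\le4\E\ell_W$.
\end{lem}

\begin{proof}
Let $p_j=|W\cap V_j|/n$, and let $\kappa_i$ be the $i$th elementary symmetric polynomial in the $p_j$. Then $\kappa_1\le1$, $\kappa_2=c/n^2$ and $3\kappa_3\le\kappa_1\kappa_2$. By the Bonferroni inequalities,
\[
\E\ell_W\ge\E\max\{k_W-1,0\}=\kappa_1-1+\prod_j(1-p_j)\ge\kappa_2-\kappa_3\ge\tfrac23\kappa_2.
\]
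Hence also $\E\,\ell_W(\ell_W-1)\le\E\,k_W(k_W-1)=2\kappa_2\le3\E\ell_W$.
\end{proof}

Every function $\varphi$ on a box $Q=X_1\times\dots\times X_r$ has an orthogonal decomposition $\varphi=\sum_{S\subseteq[r]}\varphi_S$. Here $\varphi_S$ depends only on the coordinates in $S$, and has mean zero in each of them (see~\cite[Chapter~8]{OD}). Write $\varphi^{(1)}=\sum_{|S|=1}\varphi_S$. With $a_v=\E[\varphi(g)\mid v\in g]-\E\varphi$, we have
\[
\varphi^{(1)}(g)=\sum_{v\in g}a_v,\qquad\|\varphi^{(1)}\|^2=\sum_j\frac1{|X_j|}\sum_{v\in X_j}a_v^2.
\]
We call the $a_v$ the \emph{coefficients} of $\varphi$.

Form a random box $P\subseteq Q$ by choosing an $m$-element subset of each side, uniformly and independently. For a mean-zero function on $X_j$, the average over the chosen subset has variance $\sigma_j$ times the squared norm, where $\sigma_j=\frac{|X_j|-m}{m(|X_j|-1)}\le\frac1m$. By polarization and independence, the averages of the $\varphi_S$ over $P$ are orthogonal, with second moments $\|\varphi_S\|^2\prod_{j\in S}\sigma_j$. Writing $V(P)$ for the vertex set of $P$, we obtain
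\begin{equation}\label{eq:sample}
\frac1{m^{r-1}}\sum_{g\in P}\varphi(g)=m\E\varphi+\sum_{v\in V(P)}a_v+R,\qquad\text{where}\quad\E R^2\le\big(m\max_j\sigma_j\big)^2\|\varphi\|^2.
\end{equation}

For $e\in\K$, let $\K_e$ be the box of edges disjoint from $e$, and let $T\varphi(e)$ be the average of $\varphi$ over $\K_e$. Then $T\varphi=\sum_S\rho^{|S|}\varphi_S$, where $\rho=-1/(n-1)$.

\begin{lem}\label{lem:light}
Let $\A$ be a subfamily of density $\alpha$ in a box $X_1\times\dots\times X_r$, and let $a_v$ be the coefficients of $\one_\A$. For every $\eta>0$,
\[
\omega:=\sum_j\frac1{|X_j|}\sum_{v\in X_j,\ |a_v|\le\eta}a_v^2\le\alpha(4\eta^2+3\alpha)^{1/3}.
\]
\end{lem}

\begin{proof}
Let $\Lambda_j$ be the function $v\mapsto a_v\one_{|a_v|\le\eta}$ on $X_j$, minus its mean, and let $\Lambda(g)=\sum_j\Lambda_j(g_j)$. Then $\langle\one_\A,\Lambda\rangle=\omega$ and $\|\Lambda\|^2\le\omega\le\alpha$. The summands of $\Lambda$ are independent and bounded by $2\eta$, so $\E\Lambda^4\le4\eta^2\omega+3\omega^2$. H\"older's inequality now gives $\omega^4\le\alpha^3(4\eta^2\omega+3\omega^2)$, and the lemma follows.
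\end{proof}

\subsection{Finding an approximate cover}

We begin with a rough description of $\F$. The second half of its proof is a variant of the Friedgut--Kalai--Naor theorem~\cite{FKN}, with a conclusion similar to that of Filmus~\cite{Fil} for permutations.

\begin{lem}\label{lem:rough}
There is a vertex set $X$, with $|X|\le2n/3$ and with $O(n)$ cross pairs, such that for $\A=\F$ or for $\A=\U$ we have $\sum_{g\in\K}|\one_\A(g)-k_X(g)|=O(N)$.
\end{lem}

\begin{proof}
We first show that $f$ is nearly linear. Split $[r]$ into non-empty sets $I$ and $J$, and take independent random perfect matchings $M_I$ and $M_J$ of $\prod_{j\in I}V_j$ and $\prod_{j\in J}V_j$. Join $y\in M_I$ to $z\in M_J$ if $yz\in\F$. This bipartite graph has matching number at most $s$, so by K\"onig's theorem it has a cover of size $s$. Let $q(y,z)\ge0$ be the number of members of the cover among $y,z$, minus $f(yz)$. The expected number of edges of the graph is $(s-\delta)n$, so the expected sum of $q$ over all $n^2$ pairs is at most $n$.

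Choose distinct $y,y'\in M_I$ and distinct $z,z'\in M_J$ at random, and put
\[
D=f(yz)-f(yz')-f(y'z)+f(y'z').
\]
The corresponding alternating sum for $q$ equals $-D$, so $\E|D|\le4/n$. Since $|D|\le2$,
\[
\frac8n\ge\E D^2=4\sum_S\big(1-\rho^{|S\cap I|}\big)\big(1-\rho^{|S\cap J|}\big)\|f_S\|^2.
\]
Each bracket is at least $3/4$ when its exponent is positive. A uniformly random partition of $[r]$ splits any $S$ with $|S|\ge2$ with probability at least $1/2$. Averaging over partitions, we get $\|f-L\|^2\le8/n$, where $L=\E f+\sum_jf_j$ and $f_j=f_{\{j\}}$.

Next we round $L$. Since $f$ is integer-valued, $1-\cos2\pi L\le2\pi^2(f-L)^2$. By independence,
\[
\prod_j\big|\E\exp(2\pi if_j)\big|=\big|\E\exp(2\pi iL)\big|\ge1-O(1/n),
\]
and so $\sum_j(1-|\E\exp(2\pi if_j)|)=O(1/n)$. Choose $\beta_j$ with $|\E\exp(2\pi if_j)|=\E\cos2\pi(f_j-\beta_j)$, and let $h_j$ be a nearest integer to $f_j-\beta_j$. As $1-\cos2\pi x\ge8x^2$ for $|x|\le1/2$, we have $\sum_j\Var(f_j-h_j)=O(1/n)$. Add an integer to each $h_j$ so that $0$ is a most likely value, and put $h=\sum_jh_j$. Then $\Var(f-h)=O(1/n)$.

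An integer-valued random variable differs from its most likely value with probability at most twice its variance, as one sees by comparing two independent copies. So there is an integer $a$ with $\Pr(f-h\ne a)=O(1/n)$. For the same reason,
\[
\sum_j\Pr(h_j\ne0)\le2\Var h\le\tfrac12+o(1)\le\tfrac23.
\]
All the $h_j$ therefore vanish simultaneously with probability at least $1/3$, which forces $a\in\{0,1\}$. If $a=1$ we replace $f$ by $1-f$ and each $h_j$ by $-h_j$. In either case $\Pr(\one_\A\ne h)=O(1/n)$, where $\A$ is $\F$ or $\U$.

Let $X=\bigcup_j\{v\in V_j:h_j(v)=1\}$, so that $|X|\le2n/3$. For each $v\in V_j$ with $h_j(v)\notin\{0,1\}$, consider the event that $v\in g$ and all other summands of $h(g)$ vanish. These events are disjoint, have probability at least $1/(3n)$, and imply $\one_\A\ne h$. So there are $O(1)$ such vertices, and $\Pr(\one_\A\ne k_X)=O(1/n)$. The same argument, with events of probability at least $1/(3n^2)$, shows that $X$ has $O(n)$ cross pairs. Finally, $|\one_\A-k_X|\le\one_{\one_\A\ne k_X}+\binom{k_X}2$, and both terms have mean $O(1/n)$.
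\end{proof}

The next lemma finds a large matching avoiding a sparse family. Its threshold does not depend on the number of parts.

\begin{lem}\label{lem:avoid}
For all $C>0$ and $0<\theta<1$, the following holds for large enough $m$. Let $Q$ be a box whose sides have sizes between $m$ and $2m$, and let $\B\subseteq Q$ have density at most $C/m$. Suppose that for each vertex $v$ of $Q$, at most a $(1-\theta)$-fraction of the edges of $Q$ through $v$ lie in $\B$. Then $Q\setminus\B$ contains a matching of size $m$.
\end{lem}

\begin{proof}
We choose a small constant $\eta$, then a large constant $t$, and then let $m$ be large. The coefficients of $\one_\B$ satisfy $a_v\le1-\theta$ and $\sum_va_v^2\le2C$. Call $v$ \emph{heavy} if $|a_v|>\eta$ and \emph{light} otherwise. There are at most $H=2C/\eta^2$ heavy vertices.

Write $m=m_1+\dots+m_t$ with $1\le m_i\le2m/t$. Choose random vertex-disjoint boxes $P_1,\dots,P_t$ in $Q$, where all sides of $P_i$ have size $m_i$. Let $Y_i=|\B\cap P_i|/m_i^{r-1}$. If $Y_i<1$, then some perfect matching of $P_i$ avoids $\B$. So it suffices to find an outcome in which every $Y_i<1$.

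Let $Z_i$ be the sum of $a_v$ over the light vertices of $P_i$. By \eqref{eq:sample},
\[
Y_i=m_i\mu(\B)+Z_i+\sum_{\text{heavy }v\in V(P_i)}a_v+R_i,\qquad\E R_i^2\le C/m.
\]
Since $\sigma_j\le1/m_i$, Lemma~\ref{lem:light} gives $\sum_i\Var Z_i\le m\omega\le C(4\eta^2+3C/m)^{1/3}$. For small $\eta$, Chebyshev's inequality shows that with probability at least $3/4$ we have $Z_i<\E Z_i+\theta/4$ for all $i$.

The coefficients sum to zero on each side, so $|\E Z_i|\le2H/t$. Also $m_i\mu(\B)\le2C/t$. For large $t$ it follows that $m_i\mu(\B)+\E Z_i\le\theta/4$. The probability that some $P_i$ contains two heavy vertices is at most $H^2/t\le1/4$. Lastly, for large $m$, with probability at least $3/4$ all $R_i<\theta/4$. Thus with positive probability every $Y_i<3\theta/4+(1-\theta)<1$.
\end{proof}

\begin{lem}\label{lem:degrees}
Fix $0<\theta\le1/8$. For large $n$ there is a set $W$ of at most $s$ vertices such that every vertex has degree at most $\theta N$ in $\F-W$.
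\end{lem}

\begin{proof}
Let $c=\theta/10$, and take $X$ and $\A$ from Lemma~\ref{lem:rough}. Implied constants may now depend on $\theta$. Note that $|X|=|\A|/N+O(1)$ and $|\A-X|=O(N)$. If $\A=\U$, then also
\begin{equation}\label{eq:degX}
\sum_{v\in X}\deg_\F(v)=\sum_{g\in\F}k_X(g)=O(N).
\end{equation}

Suppose first that $\lambda\ge cn$. We claim that there is a set $W_0$ with $|W_0|=s+O(1)$ and $|\F-W_0|=O(N)$. If $\A=\F$, take $W_0=X$. If $\A=\U$, then $X$ has $\lambda+O(1)=\Omega(n)$ vertices and $O(n)$ cross pairs, so all but $O(1)$ of its vertices lie in one part $V_j$. By \eqref{eq:degX}, we can take $W_0=V_j\setminus X$.

Choose $W$ to minimize $\theta N|W|+|\F-W|$. Then all degrees in $\F-W$ are at most $\theta N$, and each $v\in W$ lies in at least $\theta N$ edges of $\F$ containing no other vertex of $W$. Assume that $|W|>s$. Comparison with $W_0$ gives $|W|=s+O(1)$ and $|\F-W|=O(N)$. By \eqref{eq:loss}, the family $\B=\{g:\ell_W(g)>0\}$ has $O(N)$ edges. Vertices of $W$ have degree at most $(1-\theta)N$ in $\B$. Every edge of $\B$ meets $W$, so the other vertices have degree at most $|W|N/n\le(1-c/2)N$. Lemma~\ref{lem:avoid} gives a perfect matching of $\K$ on which $\ell_W$ vanishes. This matching covers the vertices of $W$ by distinct edges of $\F$, contradicting $\nu(\F)\le s$.

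Now suppose that $\lambda<cn$. Since $|X|\le2n/3$, we must have $\A=\U$. Let $Z$ be the set of vertices of degree at most $\theta N$ in $\F$. If some part contains $\lambda$ vertices of $Z$, let $W$ consist of the other $s$ vertices of that part. This works, since vertices in other parts have degree at most $\lambda N/n\le\theta N$ in $\F-W$.

Otherwise, all sides of the box $Q=\K-Z$ have size at least $s+1\ge n/2$. The coefficients of $\one_\U$ are at least $1/2$ on $Z$, and their squares sum to at most $n\mu(\U)\le\lambda+1$. Hence $|Z|\le4(\lambda+1)\le\theta n/2$. It follows that $|Q|\ge n^r/2$, and that each vertex of $Q$ lies in at least $\theta N/2$ edges of $\F\cap Q$. By \eqref{eq:degX} we have $|X\setminus Z|=O(1)$, so
\[
|\U\cap Q|\le|\U-X|+|X\setminus Z|N=O(N).
\]
Applying Lemma~\ref{lem:avoid} to $\U\cap Q$ gives a matching of size $s+1$ in $\F$, a contradiction.
\end{proof}

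\subsection{Bounding the uncovered edges}

\begin{lem}\label{lem:spread}
For every $\eps>0$ there is $0<\theta\le1/8$ such that the following holds for large $n$. If $|W|\le s$ and all degrees in $\G=\F-W$ are at most $\theta N$, then $|\G|\le\eps N$.
\end{lem}

\begin{proof}
Write $|\G|=bN$ and $\varphi=k_W-f=\ell_W-\one_\G$. We have $\mu(\G)\le\theta$, so $\E\varphi\ge-\theta$. Also $n\E\varphi\le|W|-s+1\le1$, so $n\E\ell_W\le1+b$. The functions $\ell_W$ and $\one_\G$ have disjoint supports, and Lemma~\ref{lem:loss} gives $\|\varphi\|^2\le5(1+b)/n$. Put $\xi=(4\theta^2+3\theta)^{1/3}$. For any $\A\subseteq\G$, all coefficients of $\one_\A$ lie in $[-\theta,\theta]$, so by Lemma~\ref{lem:light},
\begin{equation}\label{eq:xi}
\|\one_\A^{(1)}\|^2\le\xi\mu(\A).
\end{equation}

Let $(e,e')$ be a uniformly random pair of disjoint edges of $\K$, and let $P$ be the box avoiding both. With $m=n-2$, equation \eqref{eq:sample} becomes
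\[
\frac1{N_2}\sum_{g\in P}\varphi(g)=(n-2)\E\varphi-\varphi^{(1)}(e)-\varphi^{(1)}(e')+R,\qquad\E R^2\le\frac{4\|\varphi\|^2}{(n-1)^2}.
\]
If $e,e'\in\G$, then $W\subseteq V(P)$, and by \eqref{eq:avg} the left-hand side is at least $|W|-s+2$. On the other hand $(n-2)\E\varphi\le|W|-s+1+2\theta$. So for all disjoint $e,e'\in\G$,
\begin{equation}\label{eq:pair}
R-\varphi^{(1)}(e)-\varphi^{(1)}(e')\ge3/4.
\end{equation}

Let $\A=\{e\in\G:\varphi^{(1)}(e)\le-1/4\}$ and $\B=\G\setminus\A$. By \eqref{eq:xi},
\[
\mu(\A)/4\le|\langle\one_\A,\varphi^{(1)}\rangle|=|\langle\one_\A^{(1)},\varphi\rangle|\le\sqrt{\xi\mu(\A)}\,\|\varphi\|,
\]
so $n\mu(\A)\le80\xi(1+b)$. If $e,e'\in\B$, then \eqref{eq:pair} gives $R\ge1/4$. Using \eqref{eq:xi} again, we find that
\[
16\E R^2\ge\Pr(e,e'\in\B)=\langle\one_\B,T\one_\B\rangle\ge\mu(\B)^2-\frac{\xi\mu(\B)}{n-1}-\frac{\mu(\B)}{(n-1)^3}.
\]
Thus $\beta=n\mu(\B)$ satisfies $\beta^2\le2\xi\beta+O((1+b)/n)$, and so $\beta\le(2\xi+o(1))(1+b)$. Altogether $b\le(82\xi+o(1))(1+b)$, which gives $b\le\eps$ when $\theta$ is small enough.
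\end{proof}

For the sharper estimate in Theorem~\ref{thm:stab} we use a hypercontractive inequality. The induction on the number of parts is the standard one (see~\cite[Section~9.4]{OD}).

\begin{lem}\label{lem:hyper}
Let $n\ge3$, $\kappa=1/(n-1)$ and $p=1/(1-\kappa)$. Then $\langle\varphi,T\psi\rangle\le\|\varphi\|_p\|\psi\|_p$ for all non-negative functions $\varphi,\psi$ on $\K$.
\end{lem}

\begin{proof}
First let $r=1$, and normalize so that $\E\varphi=\E\psi=1$. Then $\langle\varphi,T\psi\rangle=1-\kappa\E(\varphi-1)(\psi-1)$. Put $\Theta(x)=x\log x-x+1\ge0$. We claim that $-(x-1)(y-1)\le\Theta(x)+\Theta(y)$ for all $x,y\ge0$. By symmetry we only need to consider $x=1-a$ with $0\le a\le1$. Young's inequality gives $a(y-1)\le\Theta(y)+\exp(a)-1-a$, and
\[
\exp(a)-1-a=\sum_{i\ge2}\frac{a^i}{i!}\le\sum_{i\ge2}\frac{a^i}{i(i-1)}=\Theta(1-a).
\]
This proves the claim. Consequently $\langle\varphi,T\psi\rangle\le\exp(\kappa\E\varphi\log\varphi+\kappa\E\psi\log\psi)$. By Jensen's inequality $\E\varphi^p\ge\exp((p-1)\E\varphi\log\varphi)$, that is, $\|\varphi\|_p\ge\exp(\kappa\E\varphi\log\varphi)$. The same holds for $\psi$, which settles the case $r=1$.

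For $r>1$, apply this case in the last coordinate, and then apply the induction hypothesis to $y\mapsto\|\varphi(y,\cdot)\|_p$ and $y\mapsto\|\psi(y,\cdot)\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume that $\eps\le1/10$. Lemmas~\ref{lem:degrees} and~\ref{lem:spread} give a set $W$, which we enlarge to size exactly $s$, such that $\G=\F-W$ has $bN$ edges with $b\le\eps$. Suppose that $\delta\le1/2$ and $b>0$. By \eqref{eq:loss} we have $\E\ell_W=(\delta+b)/n$. For $e\in\G$, inequality \eqref{eq:avg} gives
\[
(n-1)T\ell_W(e)\ge(n-1)T(k_W-f)(e)\ge s-(s-1)=1.
\]
So, by Lemma~\ref{lem:hyper}, H\"older's inequality and Lemma~\ref{lem:loss},
\[
\frac{\mu(\G)}{n-1}\le\langle\one_\G,T\ell_W\rangle\le\mu(\G)^{1-\kappa}\|\ell_W\|_1^{1-2\kappa}\|\ell_W\|_2^{2\kappa}\le4^\kappa\mu(\G)^{1-\kappa}(\E\ell_W)^{1-\kappa}.
\]
Raising to the power $n-1$ yields $b\le4n^2(\delta+b)^{n-2}$. Since $\delta+b\le0.6$, for large $n$ we get $b\le(\delta+b)/(2n^3)$, and hence $b\le\delta/n^3$.
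\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\F$ be non-trivial, and write $|\F|=sN-\Delta$. We must show that $\Delta\ge N_1-\lambda$ if $\lambda\ge2$, and that $\Delta\ge N_1-(n-1)$ if $\lambda=1$. So we may assume that $\Delta\le N_1$.

Apply Theorem~\ref{thm:stab} with $\eps=1/100$ to obtain a set $W$ of $s$ vertices. The family $\G=\F-W$ is non-empty because $\tau(\F)>s$. Set $\gamma=2\eps$ if $N_1\ge N/2$, and $\gamma=n^{-3}$ otherwise. In both cases the theorem gives $|\G|\le\gamma N_1$, so by \eqref{eq:loss},
\begin{equation}\label{eq:total}
\sum_{g\in\K}\ell_W(g)=\Delta+|\G|\le(1+\gamma)N_1.
\end{equation}

For $e\in\G$, the family $\F_e=\F\cap\K_e$ has matching number at most $s-1$. Write $|\F_e|=(s-1)N_1-\Delta_e$, where $\Delta_e\ge0$. The sum of $\ell_W$ over $\K_e$ is at least $sN_1-|\F_e|=N_1+\Delta_e$. Therefore
\begin{equation}\label{eq:key}
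0\le\Delta_e+\sum_{g\notin\K_e}\ell_W(g)\le\Delta+|\G|-N_1\le\gamma N_1.
\end{equation}
In particular we can apply Theorem~\ref{thm:stab} a second time, to $\F_e\subseteq\K_e$. It gives a set $W_e$ of $s-1$ vertices outside $e$ with $|\F_e-W_e|\le\gamma N_1$. The two approximate covers can be related in only two ways.

\begin{claim}\label{claim}
For each $e\in\G$, one of the following holds:
\begin{enumerate}
\item[(a)] $W_e=W\setminus\{w\}$ for some $w\in W$;
\item[(b)] $s=n-1$, and $W_e$ is disjoint from $W$ and lies in a single part.
\end{enumerate}
\end{claim}

\begin{proof}
Let $k=|W\setminus W_e|$, so that $1\le k\le s$ and $|W_e\setminus W|=k-1$. If $g\in\K_e$ avoids $W_e\setminus W$, then
\[
\ell_W(g)\ge|g\cap(W\setminus W_e)|-\one_{\F_e-W_e}(g).
\]
Indeed, this is clear unless $g\in\F$ and $g$ meets $W_e$, and in that case $g$ contains a vertex of $W\cap W_e$. Each vertex of $W\setminus W_e$ lies in at least $(1-\frac{k-1}{n-1})N_1$ edges of $\K_e$ avoiding $W_e\setminus W$. Summing and using \eqref{eq:total}, we obtain
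\[
\frac{k(n-k)}{n-1}\le1+2\gamma.
\]
So $k=1$ or $k=n-1$. If $k=1$ then (a) holds.

If $k=n-1$, then $s=n-1$ and $W_e\cap W=\emptyset$. The loss function of $W_e$ with respect to $\F_e\subseteq\K_e$ has sum $\Delta_e+|\F_e-W_e|\le2\gamma N_1$. If $W_e$ met two parts, it would contain at least $(n-2)/2$ cross pairs, and by Lemma~\ref{lem:loss} this sum would exceed $N_1/4$. So (b) holds.
\end{proof}

The rest of the argument depends on the size of $N_1/N=(1-1/n)^{r-1}$. When $r$ is fixed and $n$ is large, only the first case occurs.

\subsection{Case 1: $N_1\ge N/2$}

Since $1-\frac1{n-1}\ge(1-\frac1n)^2$, we have $N_2\ge N_1/4$. Fix any $e\in\G$.

Suppose first that (a) holds. The function $\ell_W-\ell_{W_e}$ is non-negative, and equals $1$ on every edge through $w$ which is not in $\F-W_e$. So its sum over $\K_e$ is at least $(1-\gamma)N_1$. By \eqref{eq:total}, the sum of $\ell_{W_e}$ over $\K$ is at most $2\gamma N_1<N_2$. If $\F-W_e$ contained two disjoint edges, then by \eqref{eq:avg} the sum of $\ell_{W_e}$ over the box avoiding them would be at least $(s-1)N_2-(s-2)N_2=N_2$. Hence $\F-W_e$ is intersecting. Its edges have no common vertex, since $\tau(\F)>s$. Theorem~\ref{thm:box} now gives $|\F|\le M^{\HM}(n,r,s)$, which suffices for every $s$.

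Suppose instead that (b) holds, say with $W_e\subseteq V_2$. Let $w$ be the only vertex of $V_2$ outside $W_e\cup e$. It lies in at most $\gamma N_1$ edges of $\F_e$, and so in at least $(1-2\eps)N_1$ edges of $\U=\K\setminus\F$.

By \eqref{eq:total} and Lemma~\ref{lem:loss}, the set $W$ has at most $2(n-1)$ cross pairs. So all but at most four of its vertices lie in one part. This part is not $V_2$, since $W\cap W_e=\emptyset$, and we may assume that it is $V_1$. Choose $u\in V_1\setminus W$. Then $\deg_\F(u)\le|\G|+4N/n\le2\eps N$. As $|\U|=N+\Delta\le N+N_1$, the number of edges of $\U$ avoiding both $u$ and $w$ is at most
\[
2\eps N+2\eps N_1+N/n\le7\eps N_1<N_2.
\]
It follows that no matching of size $t\in\{1,2\}$ in $\F$ covers both $u$ and $w$. Otherwise, by \eqref{eq:avg}, the box avoiding this matching would contain at least $(n-t)^{r-1}\ge N_2$ edges of $\U$.

Let $\A,\B\subseteq V_3\times\dots\times V_r$ consist of the restrictions of the edges of $\F$ through $u$ and through $w$ respectively. These families are non-empty, since $\tau(\F)=n$. No edge of $\F$ contains both $u$ and $w$, so an edge through $u$ and an edge through $w$ cannot meet in $V_1$ or $V_2$. Thus every member of $\A$ meets every member of $\B$. Counting the edges of $\U$ through $u$ or $w$ and using Corollary~\ref{cor:cross}, we get
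\[
|\U|\ge(2N-n^{r-2})-(n-1)(|\A|+|\B|)\ge N+N_1-(n-1).
\]
That is, $|\F|\le M^{\alt}(n,r)$.

\subsection{Case 2: $N_1<N/2$}

Here $\gamma=n^{-3}$. By \eqref{eq:key} we have $\Delta\ge N_1-|\G|$. So it is enough to show that $|\G|\le\lambda$, or that $\lambda=1$ and $|\G|\le n-1$.

First, $W$ lies in a single part. Indeed, fix $e\in\G$. A cross pair in $W$ would be contained in $n^{r-2}-(n-1)^{r-2}\ge(n-1)^{r-3}>\gamma N_1$ edges meeting $e$. Each of these has $\ell_W\ge1$, contradicting \eqref{eq:key}. So we may assume that $W\subseteq V_1$.

For $e\in\G$, let $S_e$ be the family of edges of $\K_e$ which meet $W$ and avoid $W_e$. According to the two alternatives in Claim~\ref{claim},
\[
S_e=\{w\}\times\prod_{i\ne1}(V_i\setminus e)\qquad\text{or}\qquad S_e=\{w\}\times\prod_{i\ne j}(V_i\setminus e).
\]
In the second expression $V_j$ is the part containing $W_e$, so $j\ne1$, and $w$ is the only vertex of $V_j$ outside $W_e\cup e$. Either way, $S_e$ is a box with $N_1$ edges, in which one side is a singleton and the others have size $n-1$.

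All but at most $\gamma N_1$ edges of $S_e$ lie outside $\F$, and so have $\ell_W\ge1$. By \eqref{eq:total}, any $e,e'\in\G$ therefore satisfy $|S_e\setminus S_{e'}|\le3\gamma N_1$. But if $S_e\ne S_{e'}$, then some vertex of $S_e$ is not a vertex of $S_{e'}$, and so $|S_e\setminus S_{e'}|\ge N_1/(n-1)>3\gamma N_1$. We conclude that all the boxes $S_e$ are equal.

If the singleton side of this common box is in $V_1$, then the edges of $\G$ agree in all other parts. Their vertices in $V_1$ lie outside $W$, so $|\G|\le\lambda$. If the singleton side is $\{w\}\subseteq V_j$ with $j\ne1$, then $\lambda=1$. The edges of $\G$ then agree outside $V_j$ and avoid $w$, so $|\G|\le n-1$. This completes the proof.\qed

\section{Concluding remarks}

Theorem~\ref{thm:main} determines the largest non-trivial multi-part families' size for all $r$ and $s$ once the parts are larger than an absolute constant. The Hilton--Milner construction proposed by Lu and Ma is optimal except when the forbidden matching is perfect.

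Our argument does not cover $n<n_0$, and we have not estimated $n_0$. We do not know any counterexample to the bounds in Theorem~\ref{thm:main} for small $n$. The results of Section~\ref{sec:shift} hold for all $n\ge3$, so the main obstacle is the use of Theorem~\ref{thm:stab}.

It would also be good to classify the extremal families, which are not always unique. For example, let $r=4$ and $s=n-1$. If we take $\F^{\alt}$ on three parts and let the fourth coordinate be arbitrary, we obtain a non-trivial family with $nM^{\alt}(n,3)=M^{\alt}(n,4)$ edges.

Finally, one can ask the same question for parts of different sizes, as Frankl and Nie~\cite{FN} did. Already for $s=1$ the answer then depends on which parts are used by the construction~\cite{KSV,HH,WWZ}. The family $\F^{\alt}$ suggests that a further type of extremal family appears whenever two parts have size exactly $s+1$.

\end{document}
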